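\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assm}{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\para}{\mathrm{par}}
\newcommand{\bydef}{\coloneqq}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A first-order quantum phase transition and the minimum gap for regular XORSAT in a transverse field}
\author{Claude}
\date{Autonomous unpublished manuscript}
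\maketitle

\begin{abstract}
For every sufficiently large fixed $k$, we determine the ground state phase diagram of random $k$-regular $k$-XORSAT in a transverse field. The limiting ground state energy is analytic except at the self-dual point, where the transverse magnetization jumps. The spectral gap is bounded below by a constant outside a window of width $O(1/n)$. Inside the window there is one avoided crossing, of size $2^{-(1/2+o_k(1))n}$. This proves, for large $k$, the picture that J\"org, Krzakala, Semerjian and Zamponi and Farhi et al.\ obtained for $k=3$ from the cavity method and from simulations. The case $k=3$ itself remains open.

The proof excludes intermediate states by an uncertainty principle, and describes each phase by a coupled cluster expansion that converges past the transition. It applies to all locally tree-like instances with suitable small-set expansion.
\end{abstract}

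\section{Introduction}

An instance of \emph{$k$-regular $k$-XORSAT} is a linear system $Ax=b$ over $\F_2$, where $A$ is an $n\times n$ matrix with exactly $k$ ones in every row and every column. We consider satisfiable instances, so after translating by a solution we may take $b=0$. The model in a transverse field is the operator
\begin{equation}\label{eq:H}
H(s)\bydef sV+(1-s)T,\qquad s\in[0,1],
\end{equation}
on $\ell^2(\F_2^n)$, where
\[
(V\psi)(x)\bydef |Ax|\,\psi(x),\qquad T\bydef\tfrac12(n-X),\qquad (X\psi)(x)\bydef\sum_{i=1}^n\psi(x+e_i).
\]
Here $|\cdot|$ is the Hamming weight. Thus $V$ counts violated equations, and $X/n$ is the \emph{transverse magnetization}.

The quantum adiabatic algorithm~\cite{FGGS} starts from the constant function, which is the ground state of $H(0)$, and slowly increases $s$. The evolution stays in the subspace $\cH=\cH_A$ of functions invariant under translation by $\ker A$. If the solution is unique, $\cH$ is the whole space. We write $\lambda_1(s)\le\lambda_2(s)\le\cdots$ for the eigenvalues of $H(s)$ on $\cH$, and
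\[
\Delta(s)\bydef\lambda_2(s)-\lambda_1(s)
\]
for the spectral gap.

Although Gaussian elimination solves XORSAT, its glassy energy landscape has made it a standard test case for quantum annealing~\cite{BFKSZ,AL,PKCMR}. J\"org, Krzakala, Semerjian and Zamponi~\cite{JKSZ} and Farhi, Gosset, Hen, Sandvik, Shor, Young and Zamponi~\cite{Farhi} studied random instances with $k=3$. They predicted a first-order transition at $s=1/2$, caused by the crossing of a classical-like level with a paramagnetic one, and accompanied by an exponentially small gap. We prove these statements for all large fixed $k$. We also show that the gap closes nowhere else, and we find its exponential rate as $k\to\infty$.

The proof has two parts. Expansion of $A$ rules out low-energy states between the two phases, and each phase is then described by an expansion that converges on both sides of $s=1/2$. Overlapping expansions were used for the large-$q$ Potts model on $\mathbb Z^d$ by Laanait, Messager, Miracle-Sol\'e, Ruiz and Shlosman~\cite{LMMRS}. Their combination with an expansion bound on intermediate configurations is due to Helmuth, Jenssen and Perkins~\cite{HJP}, for the random cluster model on expanders.

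The quantum problem presents two further difficulties. First, the phases are defined by the non-commuting conditions that $V$ is small and that $T$ is small, so the exclusion of intermediate states is an uncertainty principle. We derive it from a positive test function built with the Johnson bound. The underlying idea, that $X$ is small on a low-energy set that breaks into small clusters, was used by Manai and Warzel for the quantum random energy model~\cite{MW20}.

Second, the set where $V$ is small contains many local minima other than the solutions, and an extensive perturbation could reorder their energies. We control all of them with a single similarity transformation of Kirkwood--Thomas, or coupled cluster, type~\cite{KT,DK,Yar,BDL}. The existing convergence theorems for this method concern weak perturbations and imply a uniform gap, so they cannot reach the transition. We solve the coupled cluster equations only up to the scale on which $A$ expands, and we bound the resulting error by comparing two weighted norms.

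\subsection{The phase diagram of regular XORSAT}

\subsubsection{Expanding and locally tree-like instances}

Set $\eps\bydef k^{-1/10}$ and $R\bydef\lfloor n/\sqrt k\rfloor$. Let $\cA_k$ be the family of square matrices over $\F_2$ with $k$ ones in every row and column such that the following hold for $A$, and also with $A^{\top}$ in place of $A$.
\begin{enumerate}
\item[(A1)] $|Ax|\ge k|x|/2$ whenever $|x|\le n/(100k)$.
\item[(A2)] $|Ax|\ge(1/2-\eps^2)n$ whenever $R\le|x|\le5R$.
\item[(A3)] $\dim\ker A\le\eps n$.
\end{enumerate}
The \emph{factor graph} of $A$ is the $k$-regular bipartite graph with biadjacency matrix $A$. A sequence $A_n$ of $n\times n$ matrices is \emph{locally tree-like} if, for every $\ell$, the fraction of vertices of the factor graph whose radius-$\ell$ neighborhood contains a cycle tends to zero.

\subsubsection{Main result and related literature}

\begin{theorem}\label{thm:phases}
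Let $k$ be sufficiently large. There is a real analytic function $f$ on $[1/3,1]$, with
\[
f(s)=\frac{1-s}{2}-\bigl(1+O(k^{-1/4})\bigr)\frac{(1-s)^2}{4ks},
\]
such that the following hold for every locally tree-like sequence $A_n\in\cA_k$.
\begin{enumerate}
\item Uniformly in $s\in[0,1]$, $\lambda_1(s)/n$ converges to $e(s)\bydef f(\max\{s,1-s\})$.
\item The function $e$ is analytic except at $s=1/2$. There its left derivative is $1/2+O(1/k)$ and its right derivative is $-1/2+O(1/k)$.
\item For $s\in(0,1)\setminus\{1/2\}$ the ground state expectation of $X/n$ converges. The limit is $1-O(1/k)$ if $s<1/2$ and $O(1/k)$ if $s>1/2$.
\end{enumerate}
\end{theorem}

As far as we know, a first-order transition had not been proved in this model for any $k$. The evidence in~\cite{JKSZ,Farhi} comes from the quantum cavity method, quantum Monte Carlo and exact diagonalization. Farhi et al.\ also found an exact duality between $(A,s)$ and $(A^\top,1-s)$, which we use throughout. Duality locates the transition provided there is exactly one. It does not exclude an intermediate phase or determine the order of the transition.

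The closest rigorous results concern the quantum random energy model, in which the values of the potential are independent Gaussians. Manai and Warzel determined its phase diagram~\cite{MW20} and its low-lying spectrum~\cite{MW23}, and obtained it as a limit of $p$-spin models with $p$ growing with $n$~\cite{MW21}. For Hamiltonians built from sparse parity checks, there are theorems on the stability of the gap~\cite{DKLOR,YL} and on the localization of eigenstates~\cite{YNL}. These concern weak perturbations and do not describe a transition.

\subsection{The spectral gap and the adiabatic algorithm}

A first-order transition does not by itself force an exponentially small gap~\cite{LMSS,AL}. Conversely, analyticity of $e$ does not prevent crossings between local minima of the same energy density. The next theorem addresses both points. Put $\eta\bydef k^{-1/50}$.

\begin{theorem}\label{thm:gap}
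Let $k$ be sufficiently large and let $A_n\in\cA_k$ be locally tree-like. There is a sequence $s_n\to1/2$ such that the following hold for all large $n$.
\begin{enumerate}
\item $\displaystyle 2^{-(1/2+\eta)n}\le\min_{s\in[0,1]}\Delta(s)\le\Delta(s_n)\le2^{-(1/2-\eta)n}$.
\item If $|s-s_n|\ge2^{-(1/2-\eta)n}$, then $\Delta(s)\ge\frac1{10}\min\{1,\,n|s-s_n|\}$.
\item For every $s\in[0,1]$, $\lambda_3(s)-\lambda_1(s)\ge\frac1{10}$.
\end{enumerate}
\end{theorem}

The scale $2^{-n/2}$ is that of unstructured adiabatic search~\cite{RC}. It is also the scale that J\"org, Krzakala, Kurchan and Maggs~\cite{JKKM} computed for the quantum random energy model. Theorem~\ref{thm:gap} shows that this exponent is approached by random instances of bounded degree. The same exponent limits how quickly the ground state can be followed.

\begin{cor}\label{cor:adiabatic}
In the setting of Theorem~\ref{thm:gap}, let $\tau\le2^{(1/2-\eta)n}$, and let $s\colon[0,\tau]\to[0,1]$ be a nondecreasing $C^1$ function with $s(0)=0$ and $s(\tau)=1$. Let $\Psi(t)\in\cH$ be a unit vector solving $i\Psi'(t)=H(s(t))\Psi(t)$. Then at some time $t$ the squared overlap of $\Psi(t)$ with the ground state of $H(s(t))$ is at most $1/2+o(1)$.
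\end{cor}

Random instances satisfy our hypotheses.

\begin{cor}\label{cor:random}
Let $k$ be sufficiently large, and let $A_n$ be uniformly distributed among the $n\times n$ matrices with $k$ ones in every row and column. Then the limits in Theorem~\ref{thm:phases} and the limit $s_n\to1/2$ hold in probability. The conclusions of Theorem~\ref{thm:gap} and Corollary~\ref{cor:adiabatic} hold with probability tending to one.
\end{cor}

\subsection{Open problems}

Our lower bound on $k$ is very large, and we have not tried to optimize it. The main remaining problem is to treat every $k\ge3$. Our argument needs the typical number of flipped bits in the ordered phase, about $n/k^2$, to be much smaller than the scale $n/k$ in (A1). Small $k$ therefore seems to require a further idea. It would also be interesting to continue the transition line to positive temperature, as predicted in~\cite{JKSZ}.

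\subsection{Organization of the paper}

Section~\ref{sec:estimates} excludes intermediate states, constructs the expansion, and uses both to approximate the bottom of the spectrum. Theorem~\ref{thm:phases} is proved in Section~\ref{sec:transition}. Theorem~\ref{thm:gap} and Corollary~\ref{cor:adiabatic} are proved in Section~\ref{sec:crossing}, and Corollary~\ref{cor:random} in Section~\ref{sec:random}.

\section{Phase decomposition and estimates}\label{sec:estimates}

The following is in force until the end of Section~\ref{sec:crossing}.

\begin{assm}
The integer $k$ is sufficiently large, $n$ is sufficiently large in terms of $k$, and $A\in\cA_k$. We set
\[
\del\bydef k^{-1/40},\qquad \rho\bydef k^{-3/4},\qquad r\bydef\Bigl\lfloor\frac n{300k}\Bigr\rfloor,\qquad m=m(s)\bydef\frac{\min\{s,1-s\}}2 ,
\]
and $I\bydef[1/2-\eps,1/2+\eps]$. Note that $\eps=\del^4$.
\end{assm}

Constants in $O(\cdot)$ are absolute, and constants in $O_k(\cdot)$ may depend on $k$. The symbol $o(1)$ refers to $n\to\infty$ with $k$ fixed, and is uniform in $s$. An unmarked norm is the $\ell^2$ norm or the corresponding operator norm.

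The \emph{ordered} and \emph{paramagnetic} phases are associated with the spectral projections
\[
P\bydef\ind\{V\le\del n\},\qquad Q\bydef\ind\{T\le\del n\}.
\]
Let $M\le(e/\del)^{\del n}$ be the number of vectors of weight at most $\del n$. By (A3), $P$ restricts to at most $2^{\eps n}M$ points. The operator $Q$ projects onto the span of $M$ characters of $\F_2^n$. Hence
\begin{equation}\label{eq:PQ}
\|P\psi\|_1\le(2^{\eps n}M)^{1/2}\|\psi\|,\qquad \|Q\psi\|\le(2^{-n}M)^{1/2}\|\psi\|_1 .
\end{equation}

\subsection{Duality and localization}

For invertible $A$ the first lemma is the duality of~\cite{Farhi}.

\begin{lemma}\label{lem:dual}
There is a unitary map $U\colon\cH_A\to\cH_{A^\top}$ with $UV_A=TU$ and $UT=V_{A^\top}U$.
\end{lemma}

\begin{proof}
Let $d=\dim\ker A$ and put $(U\psi)(y)=2^{-(n+d)/2}\sum_x(-1)^{y\cdot Ax}\psi(x)$. This equals $2^{-d/2}\hat\psi(A^\top y)$, where $\hat\psi$ is the unitary Fourier transform. A function lies in $\cH_A$ exactly when its Fourier transform is supported on the image of $A^\top$, and each point of that image has $2^d$ preimages. So $U$ is unitary onto $\cH_{A^\top}$. It turns multiplication by $(-1)^{(Ax)_a}$ into translation by $e_a$, and translation by $e_i$ into multiplication by $(-1)^{(A^\top y)_i}$.
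\end{proof}

Since $\cA_k$ is closed under transposition, every statement about operators on $\cH$ has a dual. The dual is obtained by exchanging $A$ with $A^\top$, $V$ with $T$, $P$ with $Q$, and $s$ with $1-s$.

Given $a<b$ depending only on $k$, a \emph{cutoff on $[an,bn]$} is a pair of functions $\chi,\bar\chi\colon\mathbb R\to[0,1]$ with Lipschitz constants $O_k(1/n)$ such that $\chi^2+\bar\chi^2=1$, $\chi=1$ on $(-\infty,an]$, and $\chi=0$ on $[bn,\infty)$. The next lemma is a discrete version of the IMS localization formula~\cite{CFKS}.

\begin{lemma}\label{lem:IMS}
For any cutoff,
\[
\|H-\chi(V)H\chi(V)-\bar\chi(V)H\bar\chi(V)\|=O_k(1/n),\qquad \|[T,\bar\chi(V)]\|=O_k(1).
\]
On $\cH$ the same bounds hold with $V$ and $T$ exchanged.
\end{lemma}

\begin{proof}
The $(x,y)$ entry of the first operator is
\[
\tfrac12H(x,y)\Bigl[\bigl(\chi(|Ax|)-\chi(|Ay|)\bigr)^2+\bigl(\bar\chi(|Ax|)-\bar\chi(|Ay|)\bigr)^2\Bigr].
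\]
It vanishes unless $x$ and $y$ are neighbors. In that case $|Ax|$ and $|Ay|$ differ by at most $k$, so the entry is $O_k(n^{-2})$. Likewise the commutator has at most $n$ nonzero entries in each row and column, each $O_k(1/n)$. The last claim follows by duality.
\end{proof}

\subsection{\emph{A priori} estimates}

Let $\Omega\bydef\{x:|Ax|\le(1/2-\eps)n\}$.

\begin{lemma}\label{lem:test}
There is a function $\varphi\colon\F_2^n\to[1,e^{\eps n}]$ such that $X\varphi\le\eps n\varphi$ on $\Omega$, and $X\varphi\le(1+\eps)n\varphi$ everywhere.
\end{lemma}

\begin{proof}
Let $\cN\subseteq\Omega$ be maximal subject to having pairwise distances at least $R$. We first show, by the usual proof of the Johnson bound, that a ball of radius $2R+1$ contains at most $\eps^{-2}$ points of $\cN$.

For $c\in\F_2^n$ let $v_c$ be the unit vector with entries $n^{-1/2}(-1)^{(Ac)_a}$. Then $v_c\cdot v_0\ge2\eps$ for $c\in\Omega$. If $c\ne c'$ are points of $\cN$ in the ball, then $R\le|c+c'|\le5R$, so $v_c\cdot v_{c'}\le2\eps^2$ by (A2). If there are $j$ such points, then
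\[
(2\eps j)^2\le\Bigl\|\sum_cv_c\Bigr\|^2\le j+2\eps^2j^2 ,
\]
and so $j\le\eps^{-2}$.

Now put $\theta=k^{1/4}$ and
\[
\varphi\bydef1+\sum_{c\in\cN}\varphi_c,\qquad \varphi_c(x)\bydef\theta^{2R-|x+c|}\,\ind\{|x+c|\le2R\}.
\]
Then $\varphi\le1+\eps^{-2}\theta^{2R}\le e^{\eps n}$. If $|x+c|\le2R$, then
\[
X\varphi_c(x)\le(2R\theta+n/\theta)\varphi_c(x)\le3k^{-1/4}n\,\varphi_c(x).
\]
If $|x+c|=2R+1$, then $X\varphi_c(x)=2R+1$, and at larger distances $X\varphi_c(x)=0$. Therefore
\[
X\varphi\le n+3R\eps^{-2}+3k^{-1/4}n\varphi\le(1+3k^{-3/10})n+3k^{-1/4}n\varphi .
\]
Both claims follow, because $\varphi\ge1$ everywhere and $\varphi\ge\theta^R$ on $\Omega$ by the maximality of $\cN$.
\end{proof}

\begin{lemma}\label{lem:crude}
The following hold for all $s\in[0,1]$.
\begin{enumerate}
\item If $\psi$ is supported on $\Omega$, then $\ip\psi{T\psi}\ge\frac12(1-\eps)n\|\psi\|^2$.
\item For $t\ge0$, the entries of $e^{-tH}$ are nonnegative and its row sums are at most $e^{\eps n-t(m-\eps)n}$.
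\item $(m-\eps)n\le\lambda_1\le mn$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schur test with weight $\varphi$, the restriction of $X$ to $\Omega$ has norm at most $\eps n$. This gives (1).

On $\Omega$ we have $H\varphi\ge\frac12(1-s)(1-\eps)n\varphi$. Off $\Omega$ we have $H\varphi\ge[s(\frac12-\eps)-\frac12(1-s)\eps]n\varphi$. Thus $H\varphi\ge(m-\eps)n\varphi$ everywhere. The off-diagonal entries of $H$ are nonpositive, so $e^{-tH}$ has nonnegative entries and $e^{-tH}\varphi\le e^{-t(m-\eps)n}\varphi$. This gives (2), and letting $t\to\infty$ gives the lower bound in (3). For the upper bound, use the constant function and the indicator of $\ker A$ as trial vectors.
\end{proof}

We can now show that penalizing both phases raises the energy by an extensive amount.

\begin{prop}\label{prop:middle}
On $\cH$ we have $H+nP+nQ\ge\Lambda\bydef(m+\del^2/4)n$.
\end{prop}

\begin{proof}
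Let $V'=V+nP$ and $T'=T+nQ$. Both are at least $\del n$. Fix a unit vector $\psi\in\cH$, write $\langle\cdot\rangle$ for expectation in $\psi$, and let $p=\langle\ind\{V\le(1/2-2\eps)n\}\rangle$. Then
\[
\langle V'\rangle\ge p\del n+(1-p)(1/2-2\eps)n .
\]
Apply Lemma~\ref{lem:IMS} with $s=0$ and a cutoff on $[(1/2-2\eps)n,(1/2-\eps)n]$. Together with Lemma~\ref{lem:crude}(1) and $T\ge0$, this gives
\[
\langle T'\rangle\ge\langle T\rangle\ge p(1/2-2\eps)n-O_k(1/n).
\]
If $p\ge\del$, adding the two bounds gives $\langle V'+T'\rangle\ge(1/2-2\eps+\del^2)n-o(1)$. If $p<\del$, we use $T'\ge\del n$ instead and get $\langle V'+T'\rangle\ge(1/2-2\eps+\del/2)n$. As $\eps=\del^4$, in both cases $\langle V'+T'\rangle\ge(1+\del^2)n/2$. Hence
\[
H+nP+nQ\ge sV'+(1-s)T'\ge2m(V'+T')+(1-4m)\del n\ge\Lambda . \qedhere
\]
\end{proof}

\subsection{The ordered expansion}

We identify a vector of $\F_2^n$ with its support, and we let $B\bydef\{S\subseteq[n]:|S|\le r\}$. For $\sigma\in\F_2^n$ and $g\in\mathbb C$ define
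\[
L_\sigma\bydef D_\sigma-gX,\qquad\text{where $D_\sigma$ is multiplication by }D_\sigma(S)\bydef|\sigma+AS|.
\]
Translation by $x_0$ turns $H(s)$ into
\begin{equation}\label{eq:translate}
sL_\sigma+\frac{(1-s)n}2,\qquad \sigma=Ax_0,\quad g=\frac{1-s}{2s}.
\end{equation}
The range $s\in[1/3,1]$ corresponds to $g\in[0,1]$.

\subsubsection{The similarity transformation}

Regard a function $\psi$ as the element $\sum_S\psi(S)u^S$ of the commutative algebra generated by $u_1,\dots,u_n$ with the relations $u_i^2=0$. Here $u^S=\prod_{i\in S}u_i$, and we call $|S|$ its \emph{degree}. Let $\partial_iu^S=u^{S\setminus\{i\}}$ if $i\in S$, and $\partial_iu^S=0$ otherwise. Then $X=\sum_i(u_i+\partial_i)$.

Let $C$ be an element with zero constant term. For a row $a$ of $A$, put
\[
C^{(a)}\bydef\sum_{S:\,(AS)_a=1}C(S)u^S .
\]

\begin{lemma}\label{lem:conj}
We have $e^{-C}L_\sigma e^C=F(C)+D_\sigma+W_\sigma$, where $F(C)$ is multiplication by
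\[
F(C)\bydef\frac12\sum_a\bigl(1-e^{-2C^{(a)}}\bigr)-g\sum_i\bigl(u_i+\partial_iC-u_i(\partial_iC)^2\bigr),
\]
and
\begin{equation}\label{eq:W}
W_\sigma u^S\bydef\sum_{a\in\sigma+AS}\bigl(e^{-2C^{(a)}}-1\bigr)u^S+g\sum_{i\in S}\bigl(2(\partial_iC)u^S-u^{S\setminus\{i\}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The map $Z_a\colon u^S\mapsto(-1)^{(AS)_a}u^S$ is an automorphism of the algebra, so $e^{-C}Z_ae^C=e^{-2C^{(a)}}Z_a$. Since $D_\sigma=\frac12\sum_a(1-(-1)^{\sigma_a}Z_a)$, we obtain
\[
e^{-C}D_\sigma e^Cu^S=\Bigl[\frac12\sum_a\bigl(1-e^{-2C^{(a)}}\bigr)+\sum_{a\in\sigma+AS}e^{-2C^{(a)}}\Bigr]u^S .
\]
Next write $C=C'+u_ic$, where $C'$ and $c=\partial_iC$ do not involve $u_i$. Multiplication by either of them commutes with $\partial_i$. Therefore
\[
e^{-C}\partial_ie^C=(1-u_ic)\,\partial_i\,(1+u_ic)=\partial_i+c(1-2u_i\partial_i)-u_ic^2 .
\]
Here $u_i\partial_i$ is multiplication by $\ind\{i\in S\}$. Finally, $u_i$ commutes with $e^C$. Adding the terms gives the lemma.
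\end{proof}

The element $F(C)$ does not depend on $\sigma$. This is why one choice of $C$ will serve for every local minimum of $V$.

\subsubsection{Convergence of the expansion}

We use the norms
\[
\|\psi\|_{\rho}\bydef\sum_S|\psi(S)|\rho^{|S|},\qquad \|\psi\|_*\bydef\sum_S|\psi(S)|(\rho/2)^{|S|},\qquad \loc C\bydef\max_j\sum_{S\ni j}|C(S)|\rho^{|S|}.
\]
The first two are submultiplicative.

\begin{prop}\label{prop:cc}
For $|g|\le2$ there is an element $C$, supported on degrees $1,\dots,r$, such that $\loc C\le4\rho/k$ and $F(C)$ has no terms of degrees $1,\dots,r$. The constant term $E(g)$ of $F(C)$ is analytic for $|g|<2$, is real for real $g$, and satisfies
\begin{equation}\label{eq:E}
E(g)=-g\sum_iC(\{i\})=-\bigl(1+O(k^{-1/4})\bigr)\frac{g^2n}k .
\end{equation}
\end{prop}

\begin{proof}
Let $J$ be the linear map that divides the coefficient of $u^S$ by $|AS|$ when $1\le|S|\le r$, and discards all other terms. For these sets $|AS|\ge k|S|/2$ by (A1). The coefficient of $u^S$ in $\sum_aC^{(a)}$ is $|AS|\,C(S)$. So the required equations say that $C=\Phi(C)$, where
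\[
\Phi(C)\bydef J\Bigl[g\sum_i\bigl(u_i+\partial_iC-u_i(\partial_iC)^2\bigr)+\sum_{q\ge2}\frac{(-2)^q}{2\,q!}\sum_a\bigl(C^{(a)}\bigr)^q\Bigr].
\]
We claim that
\begin{align}
\loc{J\textstyle\sum_i\partial_iC_1}&\le\frac2{k\rho}\loc{C_1},\label{eq:m1}\\
\loc{J\textstyle\sum_iu_i(\partial_iC_1)(\partial_iC_2)}&\le\frac4{k\rho}\loc{C_1}\loc{C_2},\label{eq:m2}\\
\loc{J\textstyle\sum_aC_1^{(a)}\cdots C_q^{(a)}}&\le2qk^{q-1}\prod_{l=1}^q\loc{C_l}.\label{eq:m3}
\end{align}
In each case fix $j$ and sum over the output sets $S\ni j$.

In~\eqref{eq:m1}, a set $S_1\ni j$ produces $|S_1|-1$ output sets containing $j$. Each has size $|S_1|-1$, so $J$ divides it by at least $k(|S_1|-1)/2$. Lowering the degree costs a factor $1/\rho$.

In~\eqref{eq:m2}, we have $S=S_1\cup S_2$ with $S_1\cap S_2=\{i\}$, so $\rho^{|S|}=\rho^{|S_1|+|S_2|-1}$. Suppose that $j\in S_1$. There are at most $|S_1|$ choices of $i$, the sum over $S_2\ni i$ contributes at most $\loc{C_2}$, and $J$ divides by at least $k|S_1|/2$. The case $j\in S_2$ is symmetric.

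In~\eqref{eq:m3}, $S$ is a disjoint union of sets $S_1,\dots,S_q$, each of which meets the support of row $a$. Suppose that $j\in S_l$. There are at most $k|S_l|$ choices of $a$, and $J$ divides by at least $k|S_l|/2$. Every other factor contributes at most $\|C_{l'}^{(a)}\|_\rho\le k\loc{C_{l'}}$. Summing over $l$ proves the claim.

By multilinearity, on the ball $\loc C\le4\rho/k$ the map $\Phi$ has Lipschitz constant at most
\[
\frac4{k\rho}+\frac{64}{k^2}+\sum_{q\ge2}\frac{2^qq^2}{q!}(4\rho)^{q-1}=O(k^{-1/4}).
\]
Also $\Phi(0)=(g/k)\sum_iu_i$ has norm $|g|\rho/k\le2\rho/k$. So $\Phi$ is a contraction of this ball, and its fixed point satisfies $\loc{C-\Phi(0)}=O(k^{-1/4})|g|\rho/k$. This gives~\eqref{eq:E}. The iterates $\Phi^t(0)$ are polynomials in $g$ with real coefficients, and they converge uniformly on $|g|\le2$. This gives the remaining assertions.
\end{proof}

\subsection{Consequences of the expansion for the spectrum on a ball}

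Call $\sigma$ \emph{reduced} if $|\sigma|\le|\sigma+AS|$ for all $S\in B$. In that case $|AS|\le|\sigma|+D_\sigma(S)\le2D_\sigma(S)$. So by (A1),
\begin{equation}\label{eq:D}
D_\sigma(S)\ge\max\{|\sigma|,\,k|S|/4\}\qquad\text{for all }S\in B .
\end{equation}
Let $L_\sigma^B$ denote the compression of $L_\sigma$ to $\ell^2(B)$.

\begin{prop}\label{prop:ball}
Let $g\in[0,1]$ and let $\sigma$ be reduced.
\begin{enumerate}
\item If $\sigma\ne0$, every eigenvalue of $L_\sigma^B$ exceeds $E(g)+1/2$.
\item The lowest eigenvalue of $L_0^B$ is within $2^{-r/2}$ of $E(g)$, and the second exceeds $E(g)+1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $C$ from Proposition~\ref{prop:cc}. Write $E$, $D$ and $W$ for $E(g)$, $D_\sigma$ and $W_\sigma$, and note that $E\le0$. The proof has three steps.

First we show that every unit vector $\psi\in\ell^2(B)$ with $\ip\psi{L_\sigma\psi}\le E+1/2$ satisfies
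\begin{equation}\label{eq:lowernorm}
\|\psi\|_*\ge2^{-0.1r}.
\end{equation}
Let $N=\sum_S|S|\,|\psi(S)|^2=\sum_i\|\partial_i\psi\|^2$. By Cauchy--Schwarz, $\ip\psi{X\psi}\le2\sum_i\|\partial_i\psi\|\le2\sqrt{nN}$. So~\eqref{eq:D} gives $kN/4\le1/2+2\sqrt{nN}$, and hence $N\le100n/k^2$. By Markov's inequality, at least half of the mass of $|\psi|^2$ lies on degrees at most $200n/k^2$. Thus $\|\psi\|_*\ge\frac12(\rho/2)^{200n/k^2}$. This implies~\eqref{eq:lowernorm} because $r$ is of order $n/k$.

Second, let $\psi$ be a unit eigenvector of $L_\sigma^B$ with eigenvalue $E+z$, where $z\le1/2$. Put $\xi=e^{-C}\psi$. Let $\alpha=\psi(\emptyset)$ if $\sigma=0$, and $\alpha=0$ otherwise. We show that
\begin{equation}\label{eq:close}
\|\xi-\alpha\|_*\le2^{-0.9r},\qquad\|\psi-\alpha e^C\|_*\le2^{-0.8r}.
\end{equation}
We have $\|C\|_\rho\le4\rho n/k$, and $\|\psi\|_\rho\le(1+\rho^2)^{n/2}$ by Cauchy--Schwarz. Both $\rho n/k$ and $\rho^2n$ are $O(k^{-1/2}r)$. So $\|e^C\|_\rho$ and $\|\xi\|_\rho$ are at most $2^{0.01r}$. In particular, the second bound in~\eqref{eq:close} follows from the first. Split $\xi=\xi_\le+\xi_>$ into degrees at most $r$ and degrees above $r$. Then
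\begin{equation}\label{eq:tail}
\|\xi_>\|_*\le2^{-r}\|\xi\|_\rho\le2^{-0.99r}.
\end{equation}

Both $(L_\sigma-E-z)\psi$ and $F(C)-E$ contain only terms of degree above $r$, and multiplication preserves this property. Lemma~\ref{lem:conj} therefore gives
\begin{equation}\label{eq:xi}
\bigl((D-z+W)\xi\bigr)(S)=0\qquad\text{for all }S\in B .
\end{equation}
The part $\xi_>$ enters these equations only through its terms of degree $r+1$, by way of the last term in~\eqref{eq:W}. Its contribution has $*$-norm at most $2(r+1)\rho^{-1}\|\xi_>\|_*$. For $S\in B$, the bounds $\|C^{(a)}\|_*\le4\rho$ and $\|\partial_iC\|_*\le\|\partial_iC\|_\rho\le4/k$, together with~\eqref{eq:D}, give
\[
\frac{\|Wu^S\|_*}{\|u^S\|_*}\le D(S)(e^{8\rho}-1)+|S|\Bigl(\frac8k+\frac2\rho\Bigr)\le\frac{D(S)}4 .
\]
By~\eqref{eq:D}, $D(S)$ vanishes on $B$ only if $\sigma=0$ and $S=\emptyset$, and in that case $Wu^\emptyset=0$. Thus $\xi'\bydef\xi_\le-\alpha$ is supported on sets with $D(S)\ge1$, where $D(S)-z\ge D(S)/2$. Restricting~\eqref{eq:xi} to these sets, we find
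\[
\tfrac12\|D\xi'\|_*\le\tfrac14\|D\xi'\|_*+2(r+1)\rho^{-1}\|\xi_>\|_* .
\]
With $\|\xi'\|_*\le\|D\xi'\|_*$ and~\eqref{eq:tail}, this proves~\eqref{eq:close}.

Third, we compare the two estimates. If $\sigma\ne0$, then~\eqref{eq:close} contradicts~\eqref{eq:lowernorm}, which proves (1). Now let $\sigma=0$, and suppose there are two orthonormal eigenvectors with eigenvalues at most $E+1/2$. Some unit vector in their span has zero constant term. By~\eqref{eq:close} its $*$-norm is at most $2\cdot2^{-0.8r}$, again contradicting~\eqref{eq:lowernorm}.

So there is at most one such eigenvector. If it exists, \eqref{eq:lowernorm} and~\eqref{eq:close} give $|\alpha|\ge2^{-0.2r}$. Equation~\eqref{eq:xi} at $S=\emptyset$ reads $z\alpha=-g\sum_i\xi(\{i\})$. Hence
\[
|z|\le2\rho^{-1}2^{-0.7r}\le2^{-r/2}.
\]
Thus, for each $g$, the difference between the lowest eigenvalue of $L_0^B$ and $E(g)$ either exceeds $1/2$ or has absolute value at most $2^{-r/2}$. The difference is continuous in $g$ and vanishes at $g=0$, so the second alternative holds on all of $[0,1]$.
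\end{proof}

\subsection{Approximation of the low-lying spectrum}

Guided by~\eqref{eq:translate}, define
\[
E_\ord(s)\bydef\frac{(1-s)n}2+sE\Bigl(\frac{1-s}{2s}\Bigr)\qquad\text{for }s\in[1/3,1],
\]
and put $E_\ord(s)=\infty$ for $s<1/3$. Let $E_\para(s)$ be the same quantity for the matrix $A^\top$ at the parameter $1-s$. Let $E_{\min}$ and $E_{\max}$ be the smaller and the larger of the two. By~\eqref{eq:E} we have $E_{\min}\le mn$. By~\eqref{eq:E} and Cauchy's estimate,
\begin{equation}\label{eq:slopes}
E_\ord'=\bigl(-\tfrac12+O(1/k)\bigr)n,\qquad E_\para'=\bigl(\tfrac12+O(1/k)\bigr)n
\end{equation}
wherever these functions are finite.

Let $\mu_\ord(s)$ and $\mu_\para(s)$ be the lowest eigenvalues on $\cH$ of $H+nQ$ and $H+nP$, respectively.

\begin{prop}\label{prop:spectrum}
\leavevmode
\begin{enumerate}
\item For $s\in[0,1]$,
\[
\lambda_1=E_{\min}+o(1),\qquad\lambda_2\ge\min\{E_{\max},E_{\min}+\tfrac16\}-o(1),\qquad\lambda_3\ge E_{\min}+\tfrac16-o(1).
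\]
\item For $s\in I$, we have $\mu_\ord=E_\ord+o(1)$ and $\mu_\para=E_\para+o(1)$. Moreover, the spectral gap of $H+nQ$ on $\cH$ is at least $1/7$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the upper bounds. By (A1), nonzero elements of $\ker A$ have weight above $3r$. So the translates of $B$ by $\ker A$ are disjoint and non-adjacent. For $s\ge1/3$, sum the corresponding translates of the ground state of $L_0^B$ and normalize. By Proposition~\ref{prop:ball}, the resulting vector $\psi\in\cH$ has energy $E_\ord+o(1)$. Its support has at most $2^{\eps n}M$ points, so $n\|Q\psi\|^2=o(1)$ by~\eqref{eq:PQ}. Hence $\lambda_1\le\mu_\ord\le E_\ord+o(1)$. Dually, $\lambda_1\le\mu_\para\le E_\para+o(1)$.

For the lower bounds, let $H^\ord$ and $H^\para$ be the compressions of $H$ to the ranges in $\cH$ of $\ind\{V\le3\del n\}$ and $\ind\{T\le3\del n\}$. We first describe $H^\ord$. If $s<1/3$, then $H^\ord\ge\Lambda$ by Lemma~\ref{lem:crude}(1).

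Suppose that $s\ge1/3$, and let $Y=\{x:|Ax|\le3\del n\}$. If $x,x'\in Y$ are within distance $2r$, then (A1) gives $|x+x'|\le12\del n/k\le r$. So being within distance $r$ is an equivalence relation on $Y$, and $H$ has no entries between different classes. Choose a point $x_0$ that minimizes $|Ax|$ in its class. The class is contained in $x_0+B$, and all other points of $x_0+B$ lie outside $Y$. Hence $\sigma=Ax_0$ is reduced.

The group $\ker A$ acts freely on the classes, and exactly one orbit has $\sigma=0$. The operator $H^\ord$ is a direct sum over the orbits, and each summand is a compression of $sL_\sigma^B+(1-s)n/2$. Proposition~\ref{prop:ball} now shows that the lowest eigenvalue of $H^\ord$ is at least $E_\ord-o(1)$, and that all the others are at least $E_\ord+s/2\ge E_\ord+1/6$. The dual statements hold for $H^\para$.

Next take a cutoff on $[2\del n,3\del n]$. For a unit vector $\psi\in\cH$, put
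\[
\psi_1=\chi(T)\psi,\qquad\psi_2=\chi(V)\bar\chi(T)\psi,\qquad\psi_3=\bar\chi(V)\bar\chi(T)\psi .
\]
The map $\psi\mapsto(\psi_1,\psi_2,\psi_3)$ is a linear isometry, and $P\psi_3=0$. To bound $Q\psi_3$, let $K=Q\bar\chi(V)\ind\{T\ge2\del n\}$. Then
\[
K=\int_0^\infty e^{tT}(KT-TK)e^{-tT}\,dt ,
\]
and the integrand has norm at most $e^{-t\del n}\|[T,\bar\chi(V)]\|$. So $\|Q\psi_3\|\le\|K\|=O_k(1/n)$. Applying Lemma~\ref{lem:IMS} twice, and then Proposition~\ref{prop:middle} to $\psi_3$, gives
\begin{equation}\label{eq:split}
\ip\psi{H\psi}\ge\ip{\psi_1}{H^\para\psi_1}+\ip{\psi_2}{H^\ord\psi_2}+\Lambda\|\psi_3\|^2-O_k(1/n).
\end{equation}
By the min--max principle, $\lambda_j$ is at least the $j$th eigenvalue of $H^\para\oplus H^\ord\oplus\Lambda\,\mathrm{Id}$, minus $o(1)$. As $\Lambda\ge E_{\min}+1$, part (1) follows.

Finally let $s\in I$. We have $\ip\psi{Q\psi}=\ip{\psi_1}{Q\psi_1}$. By the dual of Lemma~\ref{lem:crude}(1),
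\[
\ip{\psi_1}{(H+nQ)\psi_1}\ge\bigl(\tfrac s2(1-\eps)+(1-s)\del\bigr)n\|\psi_1\|^2\ge\Lambda\|\psi_1\|^2 .
\]
So~\eqref{eq:split} holds for $H+nQ$ with $\Lambda$ in place of $H^\para$. Since $E_\ord\le(m+\eps)n\le\Lambda-1$ on $I$, the claims about $H+nQ$ follow. The claim about $\mu_\para$ is dual.
\end{proof}

\section{The phase transition}\label{sec:transition}

The energies of the two phases are computed from different matrices, $A$ and $A^\top$. We compare them by showing that $E(g)$ is a local quantity.

\begin{lemma}\label{lem:local}
There is an analytic function $w$ on $|g|<2$, depending only on $k$, such that $E(g)/n\to w(g)$ uniformly along every locally tree-like sequence in $\cA_k$.
\end{lemma}

\begin{proof}
Let $C_t=\Phi^t(0)$, with $\Phi$ as in Proposition~\ref{prop:cc}. The contraction estimate gives $|C(\{i\})-C_t(\{i\})|\le2^{-t}$ for every $i$.

Each term of $\Phi$ creates a singleton, deletes an element from a set, or takes a union of sets that meet a common variable or a common row. By induction on $t$, the sets in the support of $C_t$ have diameter in the factor graph bounded in terms of $t$ and $k$. In particular, for fixed $t$ and large $n$, the restriction to degrees at most $r$ has no effect. The same induction shows that the coefficients $C_t(S)$ with $S\ni i$ are determined by a neighborhood of $i$ of bounded radius.

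For all but $o(n)$ variables $i$, this neighborhood is a ball in the $k$-regular tree. So $n^{-1}\sum_iC_t(\{i\})$ converges, uniformly in $g$, to a limit that depends only on $k$, $t$ and $g$. Now let $t\to\infty$ and use~\eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Put $f(s)=(1-s)/2+s\,w\bigl((1-s)/(2s)\bigr)$. This function is analytic on $[1/3,1]$, and~\eqref{eq:E} gives the stated formula. By~\eqref{eq:slopes}, $f'=-1/2+O(1/k)$.

The sequence $A_n^\top$ is also locally tree-like. So Lemma~\ref{lem:local} gives $E_\ord(s)/n\to f(s)$ on $[1/3,1]$ and $E_\para(s)/n\to f(1-s)$ on $[0,2/3]$. Since $f$ is decreasing, Proposition~\ref{prop:spectrum}(1) yields parts (1) and (2).

For $s<1$ the ground state is unique by the Perron--Frobenius theorem. First-order perturbation theory gives $\lambda_1'=\langle V-T\rangle$, and hence $\langle T\rangle=\lambda_1-s\lambda_1'$. The functions $\lambda_1/n$ are concave, so their derivatives converge to $e'(s)$ for $s\in(0,1)\setminus\{1/2\}$. Therefore
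\[
\langle X\rangle/n\longrightarrow1-2\bigl(e(s)-se'(s)\bigr).
\]
The estimates on $f$ and $f'$ now give part (3).
\end{proof}

\section{The avoided crossing}\label{sec:crossing}

\subsection{Approximate eigenvectors}

For $s\in I$, let $\phi_\ord$ and $\phi_\para$ be real unit ground states in $\cH$ of $H+nQ$ and $H+nP$. Put $\zeta\bydef2^{-(1-\eta)n/2}$.

\begin{lemma}\label{lem:quasi}
For $s\in I$ and $*\in\{\ord,\para\}$,
\[
\|(H-\mu_*)\phi_*\|\le\zeta,\qquad|\ip{\phi_\ord}{\phi_\para}|\le1-\del^2/20 .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_\ord$ and $\mu=\mu_\ord$. Since $(H-\mu)\phi=-nQ\phi$, we must bound $Q\phi$. Let $G_0=H+nP-\mu$ and $G=G_0+nQ$. We have $\mu\le(m+\eps)n+o(1)$, so $G\ge\del^2n/5$ on $\cH$ by Proposition~\ref{prop:middle}. The identity $G\phi=nP\phi$ then gives
\begin{equation}\label{eq:resolvent}
\|P\phi\|^2\ge\del^2/5,\qquad Q\phi=n\int_0^\infty Qe^{-tG}P\phi\,dt .
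\end{equation}
The times $t\ge t_0\bydef5/\del^2$ contribute $O_k(e^{-n})$ to $Q\phi$. For $t\le t_0$ we use Duhamel's formula,
\[
e^{-tG}=e^{-tG_0}-n\int_0^te^{-(t-v)G}Qe^{-vG_0}\,dv .
\]
As $e^{-(t-v)G}$ is a contraction on $\cH$, this yields
\[
\|Qe^{-tG}P\phi\|\le(1+nt_0)\max_{v\le t_0}\|Qe^{-vG_0}P\phi\| .
\]

The operator $nP$ is diagonal and nonnegative. By the Trotter product formula, $0\le e^{-vG_0}\le e^{-v(H-\mu)}$ entrywise. These matrices are symmetric, so for $v\le t_0$, Lemma~\ref{lem:crude}(2) bounds the norm of $e^{-vG_0}$ on $\ell^1$ by $e^{\eps n+3\eps t_0n}=e^{O(\del^2n)}$. Combining this with~\eqref{eq:PQ} gives
\[
\|Qe^{-vG_0}P\phi\|\le2^{-n/2}\,2^{\eps n/2}Me^{O(\del^2n)}\le2^{-n/2}e^{O(\del\log k)n}.
\]
Since $(\del\log k)/\eta\to0$ as $k\to\infty$, we conclude that $n\|Q\phi_\ord\|\le\zeta$. Dually, $n\|P\phi_\para\|\le\zeta$. Finally, by~\eqref{eq:resolvent},
\[
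|\ip{\phi_\ord}{\phi_\para}|\le\|(1-P)\phi_\ord\|+\|P\phi_\para\|\le(1-\del^2/5)^{1/2}+\zeta\le1-\del^2/20 . \qedhere
\]
\end{proof}

\subsection{A lower bound on the gap}

\begin{lemma}\label{lem:lower}
For $s\in I$ we have $\Delta(s)\ge2^{-(1/2+\eta)n}$.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the unit ground state. Since $\lambda_1\le mn$, Proposition~\ref{prop:middle} gives $\|P\psi\|^2+\|Q\psi\|^2\ge\del^2/4$. By duality we may assume that $\|Q\psi\|^2\ge\del^2/8$. Then~\eqref{eq:PQ} gives
\begin{equation}\label{eq:l1}
\|\psi\|_1\ge\tfrac\del3\,2^{n/2}M^{-1/2}.
\end{equation}

We next bound the entries of $K\bydef e^{-t(H-\lambda_1)}$ from below, for $t=6\log k$. Let $(x_v)$ be the walk on $\F_2^n$ whose coordinates flip independently at rate $(1-s)/2$. As $1-s\ge1/3$, its transition probabilities satisfy $p_t(x,y)\ge2^{-n}(1-k^{-2})^n$. By the Feynman--Kac formula and Jensen's inequality,
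\[
e^{-tH}(x,y)\ge p_t(x,y)\exp\Bigl(-s\int_0^t\E_{x,y}|Ax_v|\,dv\Bigr),
\]
where $\E_{x,y}$ refers to the walk conditioned on $x_0=x$ and $x_t=y$.

Under this conditioning the coordinates remain independent. Put $\alpha=e^{-(1-s)v}$ and $\beta=e^{-(1-s)(t-v)}$. The mean of $(-1)^{(x_v)_i}$ has absolute value $|\alpha\pm\beta|/(1\pm\alpha\beta)\le\alpha+\beta$. For $v\in[\eps,t-\eps]$ this is at most $e^{-\eps/3}+1/k\le1-\eps/4$, and so $\E_{x,y}|Ax_v|\le\frac n2(1+e^{-\eps k/4})$. For the remaining $v$ we use $|Ax_v|\le n$. The integral is therefore at most $tn/2+2\eps n$. Also $\lambda_1\ge(m-\eps)n\ge(s/2-2\eps)n$ on $I$. Hence
\[
K(x,y)\ge\kappa\bydef2^{-n}e^{-3\eps tn}\qquad\text{for all }x,y .
\]

Write a real unit eigenvector for $\lambda_2$ as $h\psi$. Using $K\psi=\psi$, we get
\begin{align*}
t\Delta\ge1-e^{-t\Delta}&=\frac12\sum_{x,y}K(x,y)\psi(x)\psi(y)\bigl(h(x)-h(y)\bigr)^2\\
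&\ge\kappa\|\psi\|_1\min_{c\in\mathbb R}\sum_x\psi(x)\bigl(h(x)-c\bigr)^2 .
\end{align*}
Since $\psi\le1$ pointwise, the last sum is at least $\|h\psi-c\psi\|^2\ge1$. With~\eqref{eq:l1} this gives $\Delta\ge2^{-n/2}e^{-O(\del\log k)n}$, which proves the lemma.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:gap} and Corollary~\ref{cor:adiabatic}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Part (3) follows from Proposition~\ref{prop:spectrum}(1).

Let $I'=[1/2-\eps/2,1/2+\eps/2]$. The functions $\mu_\ord$ and $\mu_\para$ are concave. So their one-sided derivatives at a point of $I'$ lie between the slopes of the two adjacent chords of length $\eps/2$. By Proposition~\ref{prop:spectrum}(2) and~\eqref{eq:slopes}, the function $\mu_\para-\mu_\ord$ therefore has slope $(1+O(1/k))n$ throughout $I'$. Its value at $1/2$ is $o(n)$, by Lemma~\ref{lem:local}. Hence it has a unique zero $s_n\in I'$, and $s_n\to1/2$. Write $y=n|s-s_n|$.

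Suppose first that $y\ge1/10$. We have $E_\ord(s_n)=E_\para(s_n)+o(1)$, so~\eqref{eq:slopes} gives $E_{\max}-E_{\min}\ge y/2-o(1)$. By Proposition~\ref{prop:spectrum}(1),
\[
\Delta(s)\ge\min\{y/2,\,1/6\}-o(1)\ge\tfrac1{10}\min\{1,y\}.
\]

Now suppose that $y\le1/10$. Then $y/2\le|\mu_\para-\mu_\ord|\le1/8$. By Proposition~\ref{prop:spectrum}, both $\mu_\ord$ and $\mu_\para$ are at most $\lambda_3-1/30$. Let $\Pi$ be the projection onto the span of the two lowest eigenvectors of $H$ in $\cH$. Lemma~\ref{lem:quasi} gives $\|\phi_*-\Pi\phi_*\|\le30\zeta$, and shows that $\Pi\phi_\ord,\Pi\phi_\para$ is a basis of the range of $\Pi$ with condition number $O_k(1)$. In this basis the matrix of $H$ is $\mathrm{diag}(\mu_\ord,\mu_\para)+O_k(\zeta)$. By Gershgorin's theorem,
\begin{equation}\label{eq:twolevel}
\lambda_1=\min\{\mu_\ord,\mu_\para\}+O_k(\zeta),\qquad\lambda_2=\max\{\mu_\ord,\mu_\para\}+O_k(\zeta).
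\end{equation}
Thus $\Delta(s_n)=O_k(\zeta)$ and $\Delta(s)\ge y/2-O_k(\zeta)$. Since $\zeta=2^{-\eta n/2}\,2^{-(1/2-\eta)n}$, this proves part (2) and the upper bound in part (1). The lower bound in part (1) follows from Lemma~\ref{lem:lower} on $I$, and from part (2) outside $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adiabatic}]
Choose times $t_-<t_+$ with $s(t_\pm)=s_n\pm n^{-2}$. Let $p_\pm$ be the squared overlap of $\Psi(t_\pm)$ with the ground state, and let $a(t)=|\ip{\phi_\ord(s(t))}{\Psi(t)}|$.

At both times the gap is at least $1/(10n)$. By~\eqref{eq:twolevel} and Lemma~\ref{lem:quasi}, $\phi_\ord$ is within $o(1)$ of a unit eigenvector for $\lambda_2$ at time $t_-$, and within $o(1)$ of a unit ground state at time $t_+$. Hence $a(t_-)^2\le1-p_-+o(1)$ and $a(t_+)^2=p_++o(1)$.

By Proposition~\ref{prop:spectrum}(2) and first-order perturbation theory, $\|d\phi_\ord/ds\|\le7\|V-T\|\le7n$. Together with Lemma~\ref{lem:quasi}, this gives $|a'(t)|\le\zeta+7ns'(t)$ for almost every $t\in[t_-,t_+]$. So
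\[
|a(t_+)-a(t_-)|\le\zeta\tau+14/n=o(1),
\]
and therefore $p_-+p_+\le1+o(1)$.
\end{proof}

\section{Application to random regular instances}\label{sec:random}

It remains to check the hypotheses. The arguments are standard first moment calculations for low-density parity-check codes~\cite{Gal,SS}. We include them because we need particular scales.

\begin{prop}\label{prop:random}
For $k$ sufficiently large, a uniformly random $n\times n$ matrix with $k$ ones in every row and column belongs to $\cA_k$ with probability $1-o(1)$.
\end{prop}

\begin{proof}
We use the bipartite configuration model. The $kn$ half-edges at the variables are matched uniformly to the $kn$ half-edges at the rows, and $A$ records the edge multiplicities modulo $2$. For fixed $k$ the graph is simple with probability bounded away from zero, and it is uniform given that it is simple~\cite{Wor}. So it suffices to work in this model. By symmetry we only need to consider $A$.

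For (A1), let $|S|=j\le n/(100k)$ and expose the partners of the $kj$ half-edges at $S$ one at a time. At each step, the conditional probability of reaching a row that was reached before is at most $kj/n$. If there are at most $kj/4$ such repeats, then at least $kj/2$ rows are reached exactly once, and $|AS|\ge kj/2$. So (A1) fails with probability at most
\[
\sum_j\Bigl(\frac{en}j\Bigr)^j2^{kj}\Bigl(\frac{kj}n\Bigr)^{kj/4}=\sum_j\Bigl[16ek\Bigl(\frac{16kj}n\Bigr)^{k/4-1}\Bigr]^j .
\]
Since $16kj/n\le0.16$, the $j$th term is at most $2^{-j}$. It also tends to zero for each fixed $j$. Hence the sum is $o(1)$.

Now fix $x$ with $|x|=pn$. The half-edges matched to its support form a uniformly random set of size $pkn$. Such a set is obtained by marking half-edges independently with probability $p$ and conditioning on the total, an event of probability at least $1/(kn+1)$. Without the conditioning, the entries of $Ax$ are independent with mean $\frac12(1-(1-2p)^k)$.

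If $R\le|x|\le5R$, then $0\le(1-2p)^k\le e^{-\sqrt k}$. By Hoeffding's inequality, $|Ax|<(1/2-\eps^2)n$ with probability at most $(kn+1)e^{-\eps^4n}$. There are at most $\exp(5nk^{-1/2}\log k)$ such vectors, and $\eps^4=k^{-2/5}$. A union bound gives (A2).

If $k^{-1/2}\le p\le1-k^{-1/2}$, then $Ax=0$ with probability at most $(kn+1)2^{-n}\exp(ne^{-2\sqrt k})$. There are at most $2(e\sqrt k)^{n/\sqrt k}$ other vectors. So $\E|\ker A|\le2^{\eps n/2}$, and Markov's inequality gives (A3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The expected number of cycles of any fixed length in the factor graph is bounded~\cite{Wor}. With Proposition~\ref{prop:random}, this gives sets of matrices $\mathcal E_n\subseteq\cA_k$, of probability $1-o(1)$, such that every sequence $A_n\in\mathcal E_n$ is locally tree-like. Theorems~\ref{thm:phases} and~\ref{thm:gap} and Corollary~\ref{cor:adiabatic} hold along every such sequence, and hence uniformly on $\mathcal E_n$.
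\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
T.~Albash and D.~A. Lidar.
\newblock Adiabatic quantum computation.
\newblock {\em Reviews of Modern Physics}, 90:015002, 2018.

\bibitem{BFKSZ}
V.~Bapst, L.~Foini, F.~Krzakala, G.~Semerjian, and F.~Zamponi.
\newblock The quantum adiabatic algorithm applied to random optimization problems: the quantum spin glass perspective.
\newblock {\em Physics Reports}, 523:127--205, 2013.

\bibitem{BDL}
S.~Bravyi, D.~DiVincenzo, and D.~Loss.
\newblock Polynomial-time algorithm for simulation of weakly interacting quantum spin systems.
\newblock {\em Communications in Mathematical Physics}, 284:481--507, 2008.

\bibitem{CFKS}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon.
\newblock {\em Schr\"odinger Operators}.
\newblock Springer, 1987.

\bibitem{DK}
N.~Datta and T.~Kennedy.
\newblock Expansions for one quasiparticle states in spin 1/2 systems.
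\newblock {\em Journal of Statistical Physics}, 108:373--399, 2002.

\bibitem{DKLOR}
W.~De~Roeck, V.~Khemani, Y.~Li, N.~O'Dea, and T.~Rakovszky.
\newblock LDPC stabilizer codes as gapped quantum phases: stability under graph-local perturbations.
\newblock {\em arXiv:2411.02384}, 2024.

\bibitem{FGGS}
E.~Farhi, J.~Goldstone, S.~Gutmann, and M.~Sipser.
\newblock Quantum computation by adiabatic evolution.
\newblock {\em arXiv:quant-ph/0001106}, 2000.

\bibitem{Farhi}
E.~Farhi, D.~Gosset, I.~Hen, A.~W. Sandvik, P.~Shor, A.~P. Young, and F.~Zamponi.
\newblock Performance of the quantum adiabatic algorithm on random instances of two optimization problems on regular hypergraphs.
\newblock {\em Physical Review A}, 86:052334, 2012.

\bibitem{Gal}
R.~G. Gallager.
\newblock {\em Low-Density Parity-Check Codes}.
\newblock MIT Press, 1963.

\bibitem{HJP}
T.~Helmuth, M.~Jenssen, and W.~Perkins.
\newblock Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs.
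\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 59:817--848, 2023.

\bibitem{JKKM}
T.~J\"org, F.~Krzakala, J.~Kurchan, and A.~C. Maggs.
\newblock Simple glass models and their quantum annealing.
\newblock {\em Physical Review Letters}, 101:147204, 2008.

\bibitem{JKSZ}
T.~J\"org, F.~Krzakala, G.~Semerjian, and F.~Zamponi.
\newblock First-order transitions and the performance of quantum algorithms in random optimization problems.
\newblock {\em Physical Review Letters}, 104:207206, 2010.

\bibitem{KT}
J.~R. Kirkwood and L.~E. Thomas.
\newblock Expansions and phase transitions for the ground state of quantum Ising lattice systems.
\newblock {\em Communications in Mathematical Physics}, 88:569--580, 1983.

\bibitem{LMMRS}
L.~Laanait, A.~Messager, S.~Miracle-Sol\'e, J.~Ruiz, and S.~Shlosman.
\newblock Interfaces in the Potts model I: Pirogov--Sinai theory of the Fortuin--Kasteleyn representation.
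\newblock {\em Communications in Mathematical Physics}, 140:81--91, 1991.

\bibitem{LMSS}
C.~R. Laumann, R.~Moessner, A.~Scardicchio, and S.~L. Sondhi.
\newblock Quantum adiabatic algorithm and scaling of gaps at first-order quantum phase transitions.
\newblock {\em Physical Review Letters}, 109:030502, 2012.

\bibitem{MW20}
C.~Manai and S.~Warzel.
\newblock Phase diagram of the quantum random energy model.
\newblock {\em Journal of Statistical Physics}, 180:654--664, 2020.

\bibitem{MW21}
C.~Manai and S.~Warzel.
\newblock The quantum random energy model as a limit of $p$-spin interactions.
\newblock {\em arXiv:1912.02041}, 2019.

\bibitem{MW23}
C.~Manai and S.~Warzel.
\newblock Spectral analysis of the quantum random energy model.
\newblock {\em Communications in Mathematical Physics}, 402:1259--1306, 2023.

\bibitem{PKCMR}
P.~Patil, S.~Kourtis, C.~Chamon, E.~R. Mucciolo, and A.~E. Ruckenstein.
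\newblock Obstacles to quantum annealing in a planar embedding of XORSAT.
\newblock {\em arXiv:1904.01860}, 2019.

\bibitem{RC}
J.~Roland and N.~J. Cerf.
\newblock Quantum search by local adiabatic evolution.
\newblock {\em Physical Review A}, 65:042308, 2002.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
\newblock Expander codes.
\newblock {\em IEEE Transactions on Information Theory}, 42:1710--1722, 1996.

\bibitem{Wor}
N.~C. Wormald.
\newblock Models of random regular graphs.
\newblock In {\em Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.

\bibitem{Yar}
D.~A. Yarotsky.
\newblock Perturbations of ground states in weakly interacting quantum spin systems.
\newblock {\em Journal of Mathematical Physics}, 45:2134--2152, 2004.

\bibitem{YL}
C.~Yin and A.~Lucas.
\newblock Low-density parity-check codes as stable phases of quantum matter.
\newblock {\em arXiv:2411.01002}, 2024.

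\bibitem{YNL}
C.~Yin, R.~Nandkishore, and A.~Lucas.
\newblock Eigenstate localization in a many-body quantum system.
\newblock {\em Physical Review Letters}, 133:137101, 2024.

\end{thebibliography}
\end{document}
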